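# Sets of minimal capacity for arbitrary germs: existence, sharp stability, and an extension of Stahl's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every meromorphic germ at infinity has an essentially unique compact set of minimal capacity outside which it is single-valued. Stahl stated this in 1985. Komlov recently showed that Stahl's proof is invalid, proved existence when the singularities lie in a compact polar set, and left the general case open. We also prove sharp stability estimates for the minimizer. Finally, we extend Stahl's convergence theorem for Padé approximants to every multivalued germ that can be continued along almost every Brownian path.

## 1. Introduction

Let $f$ be a meromorphic germ at $\infty$. A compact set $K\subset\mathbb C$ is *admissible* if $D_K=\widehat{\mathbb C}\setminus K$ is connected and $f$ extends to a meromorphic function $f_K$ on $D_K$. Put
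$$c=\inf\{\operatorname{cap}K: K\text{ admissible}\}.$$

### Previous results

Stahl [St1, St3] asserted that this infimum is always attained. Komlov [K] found that the proof relies on a false statement, namely that logarithmic potentials are continuous outside a polar set.

The best valid existence theorem we know of is [K, Theorem 1]. It assumes that $f$ continues along all paths avoiding a *compact polar* set $E$. Perevoznikova and Rakhmanov had treated finite $E$ (see [K]). Komlov asks whether a minimizer exists for every germ [K, Question 1]. He also asks whether limits of equilibrium measures along minimizing sequences are equilibrium measures [K, Question 2].

Stahl's theorem on Padé approximants [St2] has the same hypothesis of a compact polar singular set. There are also conditional versions [GR, St2], which assume that a suitable system of analytic arcs with the S-property is given.

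### New results

**Theorem 1.** *For every meromorphic germ $f$ at $\infty$ there is an admissible set $S$ with $\operatorname{cap}S=c$ and the following property: every admissible $K$ with $\operatorname{cap}K=c$ contains $S$, and $K\setminus S$ is polar.*

Let $X$ be the Riemann surface consisting of all germs obtained from $f$ by meromorphic continuation. It has a locally biholomorphic projection $\pi:X\to\widehat{\mathbb C}$ with countable fibres, and a base point $o$, the germ $f$ itself. Put $X'=\pi^{-1}(\mathbb C)$.

An admissible $K$ determines a section $s_K:D_K\to X$, whose image we denote by $\Omega_K$. The sets $\Omega_K$ are exactly the domains in $X$ that contain $o$ and on which $\pi$ is injective.

Suppose that $c>0$. Let $\lambda_K$ be the equilibrium measure of $K$, and let
$$g_K(z)=\int\log|z-t|\,d\lambda_K(t)-\log\operatorname{cap}K$$
be the Green function. On $X'$ define
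$$h_K=g_K\circ\pi\ \text{ on }\Omega_K,\qquad h_K=-g_K\circ\pi\ \text{ off }\Omega_K.$$
Put $d_K(z)=|g_K(z)-g_S(z)|$ if $z\in D_K\cap D_S$ and $s_K(z)=s_S(z)$. Otherwise put $d_K(z)=g_K(z)+g_S(z)$. Thus $d_K$ measures the difference of both the Green functions and the branches. Finally, for a signed measure $\nu$ of total mass zero, write $\|\nu\|^2=\iint\log\frac1{|z-t|}\,d\nu(z)\,d\nu(t)$.

**Theorem 2.** *Let $c>0$, let $K$ be admissible, and put $\delta=\log(\operatorname{cap}K/c)$.*

*(a) $\delta=0$ if and only if $h_K$ agrees almost everywhere with a superharmonic function on $X'$.*

*(b) $d_K\in H^1(\widehat{\mathbb C})$ and $\frac1{2\pi}\int|\nabla d_K|^2\le\delta$.*

*(c) If $S\subset\{|z|\le r\}$, then*
$$\|\lambda_K-\lambda_S\|^2\le 5\delta+4\sqrt{\delta\log(6r/c)}.$$

*The constant in (b) and the order $\sqrt\delta$ in (c) are best possible.*

By (c), $\lambda_{K_n}\to\lambda_S$ in energy, and hence weak\*, along every minimizing sequence. So Questions 1 and 2 of [K] both have positive answers. Part (a) is a weak form of Stahl's S-property (compare [St3, §7]) that needs no regularity of $K$.

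For the last theorem, let $\beta$ be Brownian motion on the sphere started at $\infty$, and let $\zeta$ be its first hitting time of $S$. Consider the condition

**(B)** *Almost surely, $f$ continues meromorphically along $\beta|_{[0,\zeta]}$, endpoint included.*

**Theorem 3.** *Assume $c>0$ and (B). Let $P_n$ and $Q_n\not\equiv0$ be polynomials of degree at most $n$ with $Q_nf-P_n=O(z^{-k_n})$ at $\infty$, where $k_n/n\to1$. Then the zero counting measures of $P_n$ and of $Q_n$, divided by $n$, converge weak\* to $\lambda_S$. Moreover,*
$$\frac1n\log\Big|f_S-\frac{P_n}{Q_n}\Big|\longrightarrow-2g_S$$
*in capacity on compact subsets of $\mathbb C\setminus S$.*

*The hypotheses hold for every multivalued $f$ satisfying one of the following.*

*(i) $f$ continues along every path from $\infty$ that, after its initial point, avoids a polar set $E\subset\widehat{\mathbb C}$. The set $E$ need not be closed.*

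*(ii) $X$ is parabolic.*

Diagonal Padé approximants correspond to $k_n=n+1$, and Stahl's theorem is case (i) with $E$ compact.

Case (i) also covers all countable singular sets, even dense ones. For example, the branch points of $\log\big(2-(1+1/z)^{\sqrt2}\big)$ are dense in a circle, so this germ is outside the class of [St2, K]. Case (ii) covers the local inverse, at a simple pole, of any transcendental meromorphic function in $\mathbb C$.

To our knowledge, Theorem 2(b),(c) and these extensions of Stahl's theorem have not been stated before. We use no result of Stahl in the proofs.

### Method and credit

We lift Green functions to $X$ and view them as maps into a bundle of trees, with one leg for each point of the fibre. Convexity of the energy of tree-valued maps goes back to Gromov and Schoen [GS]. The inequality "one component minus all the others is superharmonic" comes from the work of Conti, Terracini and Verzini on segregation [CTV]. Here it supplies the continuity missing from Stahl's argument.

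Theorem 3 uses a lemma of Grishin (see [So]) and a triple-point argument of Eremenko, Fuglede and Sodin [EFS]. Suetin [Su] earlier compared Padé remainders on two sheets, without orthogonality, for a generic class of algebraic functions.

## 2. Preliminaries

"Q.e." means outside a polar set, and "a.e." refers to area unless another measure is named. We normalize the Laplacian so that $\Delta\log|z|$ is the unit mass at $0$. We write
$$\mathcal E(\varphi,\psi)=\frac1{2\pi}\int\nabla\varphi\cdot\nabla\psi,\qquad \mathcal E(\varphi)=\mathcal E(\varphi,\varphi),\qquad \pi_*\varphi(z)=\sum_{\pi(p)=z}\varphi(p).$$
Normalized arclength on $\{|z|=r\}$ is denoted by $\omega_r$.

We use classical potential theory [R, L], in particular the extended maximum principle and the following facts.

**(P1)** An inequality between two subharmonic functions that holds a.e. holds everywhere. Every point where a subharmonic function is finite is a Lebesgue point of it.

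**(P2)** Let subharmonic functions $w_n$ on a connected surface be locally uniformly bounded above. Then a subsequence either tends to $-\infty$ locally uniformly, or converges in $L^1_{\rm loc}$ and a.e. to a subharmonic function $w$. If $w_n\to w$ in $L^1_{\rm loc}$, then $\limsup w_n=w$ q.e.

**(P3)** Let $\tau,\tau'$ be compactly supported probability measures of finite energy, and put $L^\tau(z)=\int\log|z-t|\,d\tau(t)$. Then $L^\tau-L^{\tau'}\in H^1(\widehat{\mathbb C})$ and $\mathcal E(L^\tau-L^{\tau'})=\|\tau-\tau'\|^2$. For $\varphi$ Lipschitz on the sphere,
$$\int\varphi\,d(\tau-\tau')=-\mathcal E(\varphi,L^\tau-L^{\tau'})\le\mathcal E(\varphi)^{1/2}\|\tau-\tau'\|.\tag{1}$$

**(P4)** The image of a compact set $K$ under a real-valued 1-Lipschitz map has length at most $4\operatorname{cap}K$ [R, Theorems 5.3.1 and 5.3.2].

Call an admissible set $K'$ *smooth* if $D_{K'}$ is bounded by finitely many disjoint smooth Jordan curves and $\overline{D_{K'}}\subset D_K$ for some admissible $K$. By exhausting $D_K$, we can write any nonpolar admissible $K$ as a decreasing intersection of smooth admissible sets. Their capacities tend to $\operatorname{cap}K$, and their Green functions increase to $g_K$ on $D_K$.

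The next lemma is a variant of [K, Proposition 1].

**Lemma 4.** *Let $f$ be meromorphic in $\{|z|>r\}$, let $K$ be admissible, and let $b>4\operatorname{cap}K$. There is $\rho\in(r,r+b)$ such that the circle $\{|z|=\rho\}$ misses $K$, $f_K=f$ on $\{|z|\ge\rho\}\setminus K$, and $K\cap\{|z|<\rho\}$ is admissible.*

*Proof.* The circle exists by (P4). Join any point of $\{|z|\ge\rho\}\setminus K$ to the circle by a path in $D_K$, and stop at the first hit. This shows that $\{|z|\ge\rho\}\setminus K$ is connected, so the germs of $f_K$ and $f$ agree on it. The two functions therefore glue on the domain $D_K\cup\{|z|>\rho\}$. ∎

### The case $c=0$

This case is [K, Statement 1]; here is a short proof. Take admissible $K_n$ with $\operatorname{cap}K_n\to0$. By Lemma 4 we may assume that they lie in a fixed disc. Then all $\Omega_{K_n}$ contain a fixed neighbourhood of $o$.

Let $s$ be a section of $\pi$ over an open square $Q$ with sides parallel to the axes. Let $G_n$ be the union of the horizontal and vertical cross-cuts of $Q$ that miss $K_n$. By (P4), $G_n$ is connected for large $n$, and the area of $Q\setminus G_n$ tends to zero. On $G_n$ the sections $s$ and $s_{K_n}$ agree everywhere or nowhere. So the proportion of $s(Q)$ covered by $\Omega_{K_n}$ is within $o(1)$ of $0$ or of $1$.

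If this proportion tends to $1$ for one lifted square, it does so for every overlapping one. It does tend to $1$ near $o$, and $X'$ is connected. Hence it tends to $1$ for every lifted square.

This cannot happen for two different sections over the same square. So $\pi$ is injective, and $S=\widehat{\mathbb C}\setminus\pi(X)$ is admissible and contained in every admissible set. This proves Theorem 1 when $c=0$. It also shows that $c>0$ whenever $f$ is multivalued.

**From now on we assume $c>0$.**

## 3. A convex energy

Put $L=\log^+|z|=L^{\omega_1}$. If $W-L$ is Lipschitz on the sphere, define
$$J(W)=\mathcal E(W-L)-2\int W\,d\omega_1.$$
For a nonpolar compact set $K$ we have $\|\lambda_K-\omega_1\|^2=2\int L\,d\lambda_K-\log\operatorname{cap}K$. Expanding $\mathcal E\big((W-L)-(g_K-L)\big)$ by (P3) therefore gives
$$J(W)=\log\operatorname{cap}K+\mathcal E(W-g_K)-2\int W\,d\lambda_K.\tag{2}$$
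If $W=Y$ near $\infty$, then $\mathcal E(W-Y,L)=-\int(W-Y)\,d\omega_1$, and so
$$J(W)-J(Y)=\frac1{2\pi}\int\big(|\nabla W|^2-|\nabla Y|^2\big).\tag{3}$$

Call a function $u\ge0$ on $X$ *segregated* if $\pi$ is injective on $\{u>0\}$. For such $u$, define on $X'$
$$\hat u=2u-(\pi_*u)\circ\pi.$$
Then $\hat u^+=u$, and
$$\hat u(p)+\hat u(p')\le0\quad\text{whenever }p\ne p'\text{ and }\pi(p)=\pi(p').$$
It follows that if $u,v$ are segregated and $a,b\ge0$, then
$$(a\hat u+b\hat v)^+\ \text{ is segregated and is at most }\ au+bv.\tag{4}$$

Let $\mathcal A$ be the class of segregated functions $u:X\to[0,\infty]$ such that

- $u$ has compact support and is locally Lipschitz off $o$;
- $u(o)=\infty$, and $u-\log|\pi|$ extends to a Lipschitz function near $o$.

For $u,v\in\mathcal A$, the functions $\pi_*u-L$ and $\pi_*|u-v|$ are Lipschitz on the sphere, by a partition of unity on $X$. Put
$$\delta(u)=J(\pi_*u)-\log c.$$

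For admissible $K$, let $u_K=g_K\circ\pi$ on $\Omega_K$ and $u_K=0$ elsewhere. If $K$ is smooth, then $u_K\in\mathcal A$, and (2) gives $\delta(u_K)=\log(\operatorname{cap}K/c)$.

**Lemma 5.** *$\delta(u)\ge0$ for all $u\in\mathcal A$.*

*Proof.* The component of $\{u>0\}$ containing $o$ is $\Omega_K$ for some admissible $K$. Let $z\in\partial K$, and choose $p_j\in\Omega_K$ with $\pi(p_j)\to z$. Since $u$ has compact support, we may assume $p_j\to p\in\partial\Omega_K$. Then $\pi_*u(z)=\lim u(p_j)=u(p)=0$. Since $\lambda_K$ is supported on $\partial K$, formula (2) gives $J(\pi_*u)\ge\log\operatorname{cap}K\ge\log c$. ∎

**Lemma 6.** *For $u,v\in\mathcal A$,*
$$\mathcal E(\pi_*|u-v|)^{1/2}\le\delta(u)^{1/2}+\delta(v)^{1/2}.$$

*Proof.* Fix $0<t<1$ and put $w=((1-t)\hat u+t\hat v)^+$. Near $o$ we have $w=(1-t)u+tv$, and $w$ vanishes near the other points over $\infty$. So $w\in\mathcal A$ by (4).

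Write $U,V,W$ for $\pi_*u,\pi_*v,\pi_*w$. Put $d=\pi_*|u-v|$ and $Y=(1-t)U+tV$. If $u$ and $v$ are positive at the same point over $z$, then at $z$
$$W=(1-t)U+tV,\qquad d=|U-V|.$$
At every other $z$,
$$W=|(1-t)U-tV|,\qquad d=U+V.$$
The gradients of two Lipschitz functions agree a.e. on the set where the functions agree. In both cases we obtain, a.e.,
$$\begin{aligned}|\nabla W|^2+t(1-t)|\nabla d|^2&=(1-t)|\nabla U|^2+t|\nabla V|^2\\&=|\nabla Y|^2+t(1-t)|\nabla(U-V)|^2.\end{aligned}$$
Since $W=Y$ near $\infty$, formula (3) and the definition of $J$ give
$$J(W)+t(1-t)\mathcal E(d)=J(Y)+t(1-t)\mathcal E(U-V)=(1-t)J(U)+tJ(V).$$
Lemma 5, applied to $w$, now gives $\mathcal E(d)\le\delta(u)/t+\delta(v)/(1-t)$. Take the infimum over $t$. ∎

**Lemma 7.** *Let $u\in\mathcal A$, let $s$ be a section over a disc $B\subset\mathbb C$, and let $0\le\phi\in C_c^\infty(B)$. Then for all $t>0$,*
$$2t\int(\hat u\circ s)\,\Delta\phi\le\delta(u)+t^2\mathcal E(\phi).$$

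*Proof.* Let $v=\phi\circ\pi$ on $s(B)$ and $v=0$ elsewhere. By (4), $w=(\hat u+t\hat v)^+$ belongs to $\mathcal A$. It equals $u$ off $\pi^{-1}(\operatorname{supp}\phi)$.

Put $H=\hat u\circ s$. For $z\in B$, the value of $w$ at $s(z)$ is $(H+t\phi)^+(z)$. The sum of its values at the other points over $z$ is $(-H-t\phi)^+(z)$. Thus $\pi_*w=|H+t\phi|$ and $\pi_*u=|H|$ on $B$. By Lemma 5 and (3),
$$0\le\delta(w)=\delta(u)+2t\,\mathcal E(H,\phi)+t^2\mathcal E(\phi).$$
Integrate by parts. ∎

## 4. Existence

By Lemma 4 and exhaustion, there are smooth admissible sets $K_n$ in a fixed disc $\{|z|<r_0\}$ with $\delta_n=\log(\operatorname{cap}K_n/c)\to0$. Write $g_n=g_{K_n}$ and $u_n=u_{K_n}$. Then $g_n=\pi_*u_n$ and
$$0\le g_n(z)\le\log(|z|+r_0)-\log c.$$
Each $u_n$ is subharmonic on $X'$, because it is continuous, nonnegative, and harmonic where positive.

After passing to a subsequence, $u_n\to u$ and $g_n\to g$ in $L^1_{\rm loc}$ and a.e. The limits are nonnegative subharmonic functions on $X'$ and $\mathbb C$ respectively.

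On $\{|z|>r_0\}\cup\{\infty\}$ all the sections $s_{K_n}$ coincide, and the harmonic functions $g_n-\log|z|$ converge locally uniformly. Hence $u=g\circ\pi$ near $o$, and
$$g(z)=\log|z|-\log c+o(1)\qquad(z\to\infty).\tag{5}$$
Passing to a further subsequence, we may assume
$$\sum_n\sqrt{\delta_n}<\infty,\qquad\sum_n\int|g_n-g_{n+1}|\,d\omega_{2r_0}<\infty.\tag{6}$$

**Step 1: $u$ is continuous.** Put $h=2u-g\circ\pi$, so that $\hat u_n\to h$ in $L^1_{\rm loc}$ and a.e. Apply Lemma 7 to $u_n$ and let $n\to\infty$. Then divide by $t$ and let $t\to0$. This gives $\Delta h\le0$ on $X'$ in the sense of distributions.

By (P1), every point is a Lebesgue point of $u$ and of $h$. Therefore $h$ coincides everywhere with its superharmonic representative. For the same reason the identity $u=h^+$, which holds a.e., holds everywhere.

Now $u$ is upper semicontinuous and $h^+$ is lower semicontinuous. So $u$ is continuous.

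Consequently $\Omega=\{u>0\}\cup\{o\}$ is open. On $\{u>0\}$ we have $u=h=g\circ\pi$. This function is both subharmonic and superharmonic, hence harmonic.

The projection is injective on $\Omega$. Otherwise there would be two different local sections $s_1,s_2$ with $(u\circ s_1)(u\circ s_2)>0$ on a disc, whereas $(u_n\circ s_1)(u_n\circ s_2)\equiv0$. Put
$$D=\pi(\Omega),\qquad S=\widehat{\mathbb C}\setminus D.$$

**Step 2: nothing escapes to the ideal boundary of $X$.** Let $e_n=\pi_*|u_n-u_{n+1}|$. This equals $|g_n-g_{n+1}|$ for $|z|>r_0$. For a compactly supported probability measure $\tau$ of finite energy, (1) and Lemma 6 give
$$\int e_n\,d\tau\le\int e_n\,d\omega_{2r_0}+\big(\sqrt{\delta_n}+\sqrt{\delta_{n+1}}\big)\|\tau-\omega_{2r_0}\|.$$
The right side is summable by (6). Since $\tau$ is arbitrary, $\sum e_n<\infty$ q.e.

So for q.e. $z$ the restrictions of $u_n$ to the fibre $\pi^{-1}(z)$ converge in $\ell^1$. Polar subsets of $X'$ project to polar sets, so (P2) identifies the limits:
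$$\pi_*|u_n-u|\to0\quad\text{and}\quad g=\pi_*u\qquad\text{q.e. in }\mathbb C.\tag{7}$$
In particular, $g=0$ q.e. on $S$.

**Step 3: $S$ is a minimizer.** The function $g$ is positive and harmonic in $D\setminus\{\infty\}$. By upper semicontinuity it tends to $0$ at q.e. point of $\partial D$. The extended maximum principle shows that $D$ has no bounded component. So $\Omega$ is connected and $S$ is admissible. In particular $S$ is nonpolar.

The same principle, applied to the bounded harmonic function $g-g_S$, gives $g=g_S$ on $D$. Both functions vanish q.e. on $S$, so $g=g_S$ everywhere, and $u=u_S$, $h=h_S$. Finally, (5) gives $\operatorname{cap}S=c$. ∎

We keep the notation $u,g,h,\Omega,D$, and write $\lambda=\lambda_S$.

## 5. Stability, uniqueness and characterization

**Proof of Theorem 2(b).** Choose smooth admissible sets $K'_n$ decreasing to $K$, and put $\tilde e_n=\pi_*|u_n-u_{K'_n}|$. By (7), $\tilde e_n\to\pi_*|u-u_K|=d_K$ q.e.

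The functions $\tilde e_n$ are locally uniformly bounded in $\mathbb C$, and Lemma 6 gives $\limsup\mathcal E(\tilde e_n)\le\delta$. By the Poincaré inequality they are bounded in $H^1(\widehat{\mathbb C})$, so they converge weakly to $d_K$. Hence $\mathcal E(d_K)\le\delta$. ∎

Applying (1) to $\tilde e_n$ and using dominated convergence, we also obtain, for every $\rho>0$,
$$\int d_K\,d\lambda\le\int d_K\,d\omega_\rho+\sqrt\delta\,\|\lambda-\omega_\rho\|.\tag{8}$$

**End of the proof of Theorem 1.** Suppose that $\operatorname{cap}K=c$. By (b), $d_K$ is a.e. constant. Near $\infty$ it equals $|g_K-g|$, which tends to $0$. So $d_K=0$ a.e., which means that $u_K=u$ and $g_K=g$ a.e.

Both $u_K$ and $u$ are continuous on $\Omega_K\setminus\{o\}$, so $u=u_K>0$ there. Hence $\Omega_K\subset\Omega$, and $S\subset K$. By (P1), $g_K=g$ everywhere. Thus $K\setminus S$ lies in the polar set $K\cap\{g_K>0\}$. ∎

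**Proof of Theorem 2(a).** If $\delta=0$, the preceding argument gives $h_K=h$ a.e., and $h$ is superharmonic.

Conversely, suppose that $h_K$ is a.e. equal to a superharmonic function. Let $K'$ be any smooth admissible set. The section $s_{K'}$ extends to a neighbourhood of $\overline{D_{K'}}$. Let $\psi$ be the superharmonic representative of $h_K\circ s_{K'}$ on the finite part of this neighbourhood.

The function $\psi$ is locally bounded, so it lies in $H^1_{\rm loc}$. It equals $g_K$ near $\infty$. Also $|\psi|=g_K$ a.e., so $|\nabla\psi|=|\nabla g_K|$ a.e. Green's formula gives, as $T\to\infty$,
$$\frac1{2\pi}\int_{D_{K'}\cap\{|z|<T\}}\nabla g_{K'}\cdot\nabla\psi\ge\log\frac T{\operatorname{cap}K'}+o(1),$$
$$\frac1{2\pi}\int_{|z|<T}|\nabla g_K|^2=\log\frac T{\operatorname{cap}K}+o(1).$$
The second formula also holds for $K'$. Since $2\nabla g_{K'}\cdot\nabla\psi\le|\nabla g_{K'}|^2+|\nabla g_K|^2$, we get $\operatorname{cap}K\le\operatorname{cap}K'$. Hence $\operatorname{cap}K=c$. ∎

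**Proof of Theorem 2(c).** Fubini's theorem gives $\int g\,d\lambda_K-\int g_K\,d\lambda=\delta$. Also $d_K=g_K$ q.e. on $S$. Therefore
$$\|\lambda_K-\lambda\|^2=\int g\,d\lambda_K+\int g_K\,d\lambda=\delta+2\int d_K\,d\lambda.\tag{9}$$

Choose $\rho$ by Lemma 4 with $b=5\operatorname{cap}K$. Since $c\le r$, we have $r<\rho\le6re^\delta$. Thus
$$\|\lambda-\omega_\rho\|^2=\log(\rho/c)\le\delta+\log(6r/c).$$

Put $\psi=g_K-g$. By Lemma 4, $d_K=|\psi|$ q.e. on $\{|z|\ge\rho\}$, and $K_0=K\cap\{|z|<\rho\}$ is admissible. Hence
$$\log\frac\rho{\operatorname{cap}K}\le\int g_K\,d\omega_\rho\le\int g_{K_0}\,d\omega_\rho\le\log\frac\rho c=\int g\,d\omega_\rho.$$
So the mean $\bar\psi=\int\psi\,d\omega_\rho$ lies in $[-\delta,0]$. Fourier expansion on the circle and the Dirichlet principle give
$$\int|\psi-\bar\psi|^2\,d\omega_\rho\le\frac1{2\pi}\int_{|z|>\rho}|\nabla\psi|^2\le\mathcal E(d_K)\le\delta.$$
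It follows that $\int d_K\,d\omega_\rho\le\delta+\sqrt\delta$. Since $\log(6r/c)>1$, inequality (8) yields
$$\int d_K\,d\lambda\le2\delta+2\sqrt{\delta\log(6r/c)}.$$
Insert this in (9). ∎

**Sharpness.** If $K\supset S$ is admissible, then $d_K=g-g_K$ q.e., and (9) gives $\mathcal E(d_K)=\|\lambda_K-\lambda\|^2=\delta$. So equality holds in (b).

For (c), take $f=(z^2-1)^{-1/2}$, for which $S=[-1,1]$. Let $K_t$ be the circular arc through $-1,it,1$, with $t>0$ small. Its capacity is $\frac12\sqrt{1+t^2}$, so $\delta\sim t^2/2$. On $K_t\cap\{|\operatorname{Re}z|<\frac12\}$ we have $g\ge\mathrm{const}\cdot t$. The $\lambda_{K_t}$-measure of this set tends to $1/3$, because $\lambda_{K_t}\to\lambda$. By (9), $\|\lambda_{K_t}-\lambda\|^2\ge\mathrm{const}\cdot\sqrt\delta$.

**Remark.** Question 3 of [K] drops the assumption that the sequence is minimizing, and its answer is negative. The sets $\{|z^n(z^n-2^n)|\le2^n\}$ lie in $\{|z|\le3\}$ and have capacity $\sqrt2$. Their Green functions tend a.e. to $\frac12\log^+|z|+\frac12\log^+|z/2|$. So their equilibrium measures tend to $\frac12(\omega_1+\omega_2)$, which is not an equilibrium measure. See [BMQS] for a general description of such limits.

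## 6. Padé approximants

### 6.1. Conditions (i) and (ii) imply the hypotheses

We saw in §2 that $c>0$ when $f$ is multivalued. Brownian motion almost surely avoids a given polar set at all positive times, so (i) implies (B).

The lift $\tilde\beta$ of $\beta$ starting at $o$ is Brownian motion on $X$ for the pulled-back spherical metric. If $\tilde\beta_t$ has a cluster point in $X$ as $t\uparrow\zeta$, then it converges to that point, because $\beta_t$ converges and $\pi$ is a local homeomorphism. So if the continuation fails at time $\zeta$, then $\tilde\beta$ eventually leaves every compact subset of $X$. On a parabolic surface Brownian motion is recurrent, and this event has probability zero. Thus (ii) implies (B).

### 6.2. Two lemmas

The first lemma is Grishin's; see [So]. We include the short proof.

**Lemma 8.** *If $w_1\ge w_2$ are subharmonic, then $\Delta w_1\ge\Delta w_2$ as measures on the Borel set $\{w_1=w_2>-\infty\}$.*

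*Proof.* Work in a chart and put $\tau=\Delta w_1-\Delta w_2$. At a point $z$ of the given set, Jensen's formula gives $\int_0^r\tau(B(z,t))\,dt/t\ge0$ for all small $r$. By the Besicovitch differentiation theorem, $\tau^-$-almost every $z$ satisfies $\tau(B(z,t))<0$ for all small $t$. So the set is $\tau^-$-null. ∎

For a measure $\nu$ on $\mathbb C$, let $\pi^*\nu$ be the measure on $X'$ that equals $\nu$ in every chart given by $\pi$. Put $\sigma=\Delta u$. Since $h=2u-g\circ\pi$ is superharmonic, $2\sigma\le\pi^*\lambda$. So
$$\sigma=\theta\,\pi^*\lambda\quad\text{for a Borel function }0\le\theta\le\tfrac12.$$

A point outside an open set is *accessible* from that set if it is the endpoint of a path otherwise lying in the set.

**Lemma 9.** *Assume (B). For $\lambda$-almost every $z$, there are exactly two points over $z$ at which $\theta=\frac12$, and $z$ is not accessible from the interior of $S$.*

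*Proof.* By (B), the lifted path almost surely leaves $\Omega$ at a point $\tilde\beta_\zeta\in X'$. The function $u$ is the Green function of $\Omega$ with pole $o$. So Dynkin's formula gives
$$\mathbb E\,\varphi(\tilde\beta_\zeta)=\int u\,\Delta\varphi=\int\varphi\,d\sigma\qquad(\varphi\in C_c^\infty(X')).$$
Thus $\sigma$ is the law of $\tilde\beta_\zeta$. Likewise $\lambda$ is the law of $\beta_\zeta$. It follows that $\pi_*\theta=1$ $\lambda$-almost everywhere.

Also, $\sigma$ is carried by a Borel set of points accessible from $\Omega$, by Lusin's theorem on path space. We may take $\theta=0$ off this set.

Three pairwise disjoint plane domains have at most two common accessible points. Otherwise, joining three such points by a tripod in each domain would embed the graph $K_{3,3}$ in the plane.

Let $\mathcal U$ consist of the components of $\operatorname{int}S$ and the components of the sets $s^{-1}(\Omega)$, where $s$ runs over all sections over discs with rational centre and radius. This family is countable. So the set $Z$ of points accessible from three pairwise disjoint members of $\mathcal U$ is countable, and $\lambda(Z)=0$.

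For different sections $s$ over the same disc, the sets $s^{-1}(\Omega)$ are disjoint from each other and from $S$. Hence over a point $z\notin Z$ there are at most two points accessible from $\Omega$. If there are two, then $z$ is not accessible from $\operatorname{int}S$. Since $\theta\le\frac12$ and $\pi_*\theta=1$ $\lambda$-almost everywhere, the lemma follows. ∎

### 6.3. Proof of Theorem 3

Write $s=s_S$. Let $F$ be the meromorphic function on $X$ that assigns to each germ its value. Multiply $P_n$ and $Q_n$ by a common constant so that the maximum of $\max(|P_n|,|Q_n|)$ on the unit circle is $1$. Put
$$M_n=\frac1n\log\max(|P_n|,|Q_n|),\qquad \ell_n=\frac1n\log\big|(Q_n\circ\pi)F-P_n\circ\pi\big|.$$
It suffices to show that every subsequence has a further subsequence along which the conclusions hold. We therefore pass to subsequences freely.

**Step 1: limits.** We have $M_n\le\log^+|z|$ and $\max_{|z|=1}M_n=0$. By (P2), $M_n$ converges to a subharmonic function $M\le\log^+|z|$.

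Off the discrete set of poles of $F$, the functions $\ell_n$ are subharmonic on $X'$, and $\ell_n\le M_n\circ\pi+\frac1n\log(1+|F|)$.

Let $s_1,s_2$ be different sections over a disc; such a pair exists by Lemma 9. Then $F\circ s_1\not\equiv F\circ s_2$. So $P_n$ and $Q_n$ are linear combinations of the two functions $Q_n\cdot(F\circ s_i)-P_n$, with meromorphic coefficients independent of $n$. Outside a discrete set this gives
$$M_n\le\max(\ell_n\circ s_1,\ell_n\circ s_2)+o(1).$$

In particular $\ell_n$ cannot tend to $-\infty$. So it converges to a subharmonic function $\ell\le M\circ\pi$, which extends across the poles of $F$. By (P1),
$$\max(\ell(p),\ell(p'))=M(z)\quad\text{whenever }p\ne p'\text{ lie over }z\in\mathbb C.\tag{10}$$

Fix a large radius $r_1$. On $\{|z|=r_1\}$ we have $|Q_nf-P_n|\le Cr_1^n$. The maximum principle for $z^{k_n}(Q_nf-P_n)$ then gives
$$\ell(s(z))\le2\log r_1-\log|z|\qquad(|z|>r_1).\tag{11}$$

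**Step 2: an auxiliary subharmonic function.** Define
$$N_0=\max(M,\ \ell\circ s+2g)\ \text{ on }\mathbb C\setminus S,\qquad N_0=M\ \text{ on }S.$$
The set $S\cap\{g>0\}$ is a polar $F_\sigma$ set. So some subharmonic function $\chi\not\equiv-\infty$ on $\mathbb C$ equals $-\infty$ on it [R, §3.5].

Let $\varepsilon>0$. Since $\ell\circ s\le M$, upper semicontinuity gives, at every $z_0\in\partial D$,
$$\limsup_{D\ni z\to z_0}(\ell\circ s+2g+\varepsilon\chi)(z)\le(M+\varepsilon\chi)(z_0).$$
By the gluing theorem [R, Theorem 2.4.5], $N_0+\varepsilon\chi$ is subharmonic on $\mathbb C$.

Letting $\varepsilon\to0$, we see that $N_0$ agrees a.e. with a subharmonic function $N$. By (P1), $N+\chi=N_0+\chi$ everywhere, so $N=N_0$ q.e. Again by (P1),
$$N\ge M\ \text{ on }\mathbb C,\qquad N\circ\pi\ge\ell+2u\ \text{ on }X'.\tag{12}$$
By (11), $N\le\log^+|z|+O(1)$. So $\Delta N$ has total mass at most $1$.

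**Step 3: $N-g$ is constant.** Consider the Borel set
$$\Gamma=\{p\in X':\ \theta(p)=\tfrac12,\ \ g(\pi(p))=0,\ \ \ell(p)=N(\pi(p))>-\infty\}.$$
For $\lambda$-almost every $z$ we have $g(z)=0$ and $N(z)=M(z)>-\infty$. Apply (10) to the two points given by Lemma 9: at least one of them lies in $\Gamma$. Hence $\lambda(\pi(\Gamma))=1$ and $1\le\pi^*\lambda(\Gamma)\le2$.

On $\Gamma$ we have $u=0$, so the second inequality of (12) is an equality there. Lemma 8 gives
$$\pi^*\Delta N\ge\Delta\ell+2\sigma\ge\pi^*\lambda\quad\text{on }\Gamma.$$
Split $\pi(\Gamma)$ into countably many Borel sets, each lifted into $\Gamma$ by a local section. We obtain $\Delta N\ge\lambda$. Comparing total masses gives $\Delta N=\lambda$.

So $N-g$ is harmonic on $\mathbb C$ and bounded above. Therefore $N=g+m$ for a constant $m$.

**Step 4: identification of $M$ and $\ell$.** By (12), the functions
$$a=N-M,\qquad b=N-2g-\ell\circ s$$
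are nonnegative on the domain $\mathbb C\setminus S$, and they are superharmonic there. Fix a disc $B$ containing $S$. If one of these functions is not identically zero, it has a positive lower bound on $\partial B$. The extended maximum principle then shows that it is at least $\varepsilon g$ on $B\setminus S$, for some $\varepsilon\in(0,1)$.

If this happens for $b$, then on $\pi^{-1}(B)$
$$N\circ\pi\ge\ell+(2+\varepsilon)u.$$
If it happens for $a$, then on $\pi^{-1}(B)$
$$N\circ\pi\ge\ell+(2-\varepsilon)u+\varepsilon\,g\circ\pi.$$
Indeed, on $\Omega$ the last inequality is (12). Off $\Omega$ it holds a.e., because there $u=0$ and $\ell\le M\circ\pi$. It then holds everywhere by (P1).

In both cases equality holds on $\Gamma$. Since $\sigma=\frac12\pi^*\lambda$ on $\Gamma$, Lemma 8 gives
$$\pi^*\lambda(\Gamma)\ge(1+\varepsilon/2)\,\pi^*\lambda(\Gamma),$$
which is false. So $a\equiv b\equiv0$. Since also $M=N$ q.e. on $S$, we conclude that
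$$M=m+g\ \text{ on }\mathbb C,\qquad \ell\circ s=m-g\ \text{ on }\mathbb C\setminus S.\tag{13}$$

**Step 5: zeros.** Let $q\le M$ be a limit of $\frac1n\log|Q_n|$ in the sense of (P2), possibly identically $-\infty$. The identity $P_n=Q_nf_S-(Q_nf_S-P_n)$ gives $M\le\max(q,\ell\circ s)$ on $\mathbb C\setminus S$. By (13), $\ell\circ s<M$ there. So $q=m+g$ on $\mathbb C\setminus S$.

Upper semicontinuity gives $q\ge m$ on $\partial S$. Hence $q=M=m$ q.e. on $\partial S$.

Let $G$ be a component of $\operatorname{int}S$. It is simply connected, because $D$ is connected, and $M=m$ on $G$. Suppose that $q\not\equiv m$ on $G$. Then $m-q$ is positive and superharmonic on $G$.

Let $\gamma$ be a Green function of $G$, extended by zero. Outside a small closed disc about its pole, $\gamma$ is continuous and subharmonic, and $\Delta\gamma$ is the harmonic measure $\omega_G$. By the minimum principle, $M\ge q+\varepsilon\gamma$ outside that disc for some $\varepsilon>0$. Equality holds q.e. on $\partial G$, so Lemma 8 gives $\lambda\ge\varepsilon\omega_G$. But $\omega_G$ is carried by points accessible from $G$, and this contradicts Lemma 9.

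Thus $q=m+g$ a.e. in $\mathbb C$. Taking Laplacians gives the limit distribution of the zeros of $Q_n$. No mass is lost at infinity, since $\deg Q_n\le n$ and $\lambda$ has mass one. The same argument applies to $P_n$, because $f_S\not\equiv0$.

**Step 6: convergence in capacity.** Suppose that subharmonic functions $w_n$ converge in $L^1_{\rm loc}$ to a harmonic function. Then they converge in capacity on compact sets, as follows.

On a relatively compact disc of diameter less than $1$, write $w_n=L^{\tau_n}+H_n$, where $\tau_n$ is the restriction of $\Delta w_n$ to the disc and $H_n$ is harmonic. The masses $|\tau_n|$ tend to $0$, so $H_n$ converges locally uniformly to the limit function. On the disc we have $L^{\tau_n}\le0$ and
$$\operatorname{cap}\{L^{\tau_n}<-\varepsilon\}\le e^{-\varepsilon/|\tau_n|}.$$
Finitely many discs are combined using [R, Theorem 5.1.4].

Apply this in $\mathbb C\setminus S$ to
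$$\tfrac1n\log|Q_n|\to m+g\qquad\text{and}\qquad\tfrac1n\log|Q_nf_S-P_n|\to m-g.$$
In the second case, first remove the finitely many poles of $f_S$ near the given compact set by a fixed polynomial factor. This factor contributes a term that tends to zero in capacity. Subtracting the two limits gives $\frac1n\log|f_S-P_n/Q_n|\to-2g$ in capacity. ∎

## References

[BMQS] J. Burgos Gil, R. Menares, B. Qu, M. Sombra, *Closing the gap around the essential minimum of height functions with linear programming*, arXiv:2601.18978.

[CTV] M. Conti, S. Terracini, G. Verzini, *A variational problem for the spatial segregation of reaction-diffusion systems*, Indiana Univ. Math. J. 54 (2005).

[EFS] A. Eremenko, B. Fuglede, M. Sodin, *On the Riesz charge of the lower envelope of δ-subharmonic functions*, Potential Anal. 1 (1992), 191–204.

[GR] A. A. Gonchar, E. A. Rakhmanov, *Equilibrium distributions and degree of rational approximation of analytic functions*, Mat. Sb. 134 (1987).

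[GS] M. Gromov, R. Schoen, *Harmonic maps into singular spaces and p-adic superrigidity for lattices in groups of rank one*, Publ. Math. IHÉS 76 (1992).

[K] A. V. Komlov, *Existence of a "maximal" domain of meromorphy for an analytic function outside a polar compact set*, arXiv:2608.26497.

[L] N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.

[R] T. Ransford, *Potential Theory in the Complex Plane*, Cambridge University Press, 1995.

[So] M. Sodin, *Hahn decomposition for the Riesz charge of δ-subharmonic functions*, Math. Scand. 83 (1998), 277–282.

[St1] H. Stahl, *Extremal domains associated with an analytic function I, II*, Complex Variables Theory Appl. 4 (1985).

[St2] H. Stahl, *The convergence of Padé approximants to functions with branch points*, J. Approx. Theory 91 (1997).

[St3] H. Stahl, *Sets of minimal capacity and extremal domains*, arXiv:1205.3811.

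[Su] S. P. Suetin, *A direct proof of Stahl's theorem for a generic class of algebraic functions*, arXiv:2108.00339.
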